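\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{array}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cands}{\mathcal C}
\newcommand{\Voters}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Sens}{\operatorname{Sens}}
\newcommand{\W}{\mathrm W}
\newcommand{\en}{\mathsf{E}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\title{Distortion Two in Euclidean Voting, \\ with Dimension-Free Sensitivity and Differential Privacy}
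\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spatial model of elections, voters and candidates are points in Euclidean space. The positions of the candidates are public, while those of the voters are seen only through their ballots. On the line, the optimal distortion of randomized rules in this model has been known to be $2$ since 2016. In higher dimensions, the best constant upper bounds were $3$ for plurality ballots and $2.1248$ for full rankings. We prove that the optimal distortion is exactly $2$ in every dimension and that plurality ballots suffice. The rule solves one linear program. A variant that reads $O(1/\varepsilon^2)$ random ballots has distortion at most $2+\varepsilon$. With $n$ voters, it has worst-case sensitivity $O(1/(\varepsilon^2n))$ and is $(0,O(1/(\varepsilon^2n)))$-differentially private. These bounds depend on neither the dimension nor the number of candidates. Both assumptions of the model are needed: distortion $2$ is impossible in the Euclidean plane when the candidate positions are hidden, and in $\ell_\infty^3$ when they are public. The proof bounds each voter's excess cost by a combination of the sides and medians of a triangle, and then uses the fact that Euclidean distance has negative type.
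\end{abstract}

\section{Introduction}

A ballot says which candidates a voter prefers, but not by how much. Distortion, introduced by \citet{PR06}, measures the welfare lost because of this missing information. In the metric version of \citet{ABEPS18}, a voter's cost for a candidate is the distance between them, and a rule is compared with the candidate of least total cost. The best deterministic rules have distortion $3$ \citep{ABEPS18,GHS20}. For randomized rules, two candidates already give a lower bound of $2$, and \citet{GKM17} conjectured that this bound is attainable. \citet{CR22} and \citet{PS21} refuted the conjecture for general metrics, and the best lower bound is now $2.1126$. On the other side, \citet{CRWW24} were the first to go below $3$ by a constant. After improvements by \citet{Frank26}, \citet{Ye26}, and \citet{Shah26}, the best upper bound is $2.1248$, due to \citet{CFHRWY26}.

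The metric framework abstracts the spatial theory of voting \citep{EH84}, which has two further features. The space is Euclidean, and the candidates, whether political platforms or sites for a facility, have publicly known positions. \citet{FFG16} studied this model. On the line, they gave a rule with the optimal distortion $2$ that asks each voter only for a favorite candidate. In $\R^d$, they left a gap between $2$ and $3$, both for such plurality ballots and for rankings. The results above narrow the gap for rankings to $[2,2.1248]$. They do not apply to plurality ballots, which cannot beat $3$ by a constant in general metrics \citep{GAX17}.

\begin{table}[t]
\centering
\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.25\textwidth}>{\raggedright\arraybackslash}p{0.18\textwidth}lll}
\toprule
Statement & Input & Distortion & Sensitivity & Privacy \\
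\midrule
Proposed minimax rule $P$ & plurality, positions & $2$ & --- & --- \\
Proposed sampled rule $Q^{(k)}$ & plurality, positions & $\le 2+5/\sqrt k$ & $\le 16k/n$ & $(0,k/n)$ \\
Random Dictatorship & plurality & $3-2/n$ & $\Omega(1)$ & $(0,1/n)$ \\
\citet{CFHRWY26} & rankings & $\le 2.1248$ & --- & --- \\
\citet{SFKY26} & rankings & $\le 3-\varepsilon_0$ & $O(\Lambda/n)$ & $(O(\Lambda/n),\delta)$ \\
\midrule
Lower bounds in $\R$ & rankings, positions & $\ge 2$ & $\ge 1/n$ & $\delta\ge 1/n$ \\
Lower bound in $\R^2$ & rankings & $>2.001$ & --- & --- \\
Lower bound in $\ell_\infty^3$ & rankings, positions & $>2.01$ & --- & --- \\
\bottomrule
\end{tabular}
\caption{Results for $m$ candidates and $n$ voters. ``Positions'' are those of the candidates. The two proposed rules work in Euclidean space of any dimension, with $k\ge25$, and the three earlier rules work in any metric space. Here $\Lambda=\log m+\log(1/\delta)+1$, and $\varepsilon_0>0$ is an absolute constant, shown to exceed $5.9\times10^{-9}$. The lower bounds on sensitivity and on $(0,\delta)$-privacy assume finite distortion.}
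\label{tab:summary}
\end{table}

A second demand on a voting rule is that no single voter should move the outcome much. \citet{SFKY26} expressed this demand through worst-case sensitivity \citep{YZ21} and differential privacy \citep{DMNS06}, and showed that both are compatible with distortion below $3$. Their rule improves on $3$ by a very small constant, its stability bounds carry a factor $\log m$ for $m$ candidates, and it randomizes over $m^K$ lists for a very large constant $K$. These two lines of work lead to the following question:
\begin{quote}
\textit{What is the optimal distortion in the spatial model, and how closely can a stable and private rule approach it?}
\end{quote}

\subsection{Our Contributions}

\paragraph{Main results.}
We determine the optimal distortion. Theorem~\ref{thm:main} gives a rule with distortion $2$ in every Euclidean space, using only plurality ballots and the distances between candidates. This closes the gaps of \citet{FFG16} for both ballot formats and shows that, in the worst case, rankings are worth no more than first choices. The rule is a linear program with one variable per candidate.

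We then make the rule stable at an arbitrarily small cost in distortion. For every $\varepsilon\in(0,1]$, a rule that reads $\lceil25/\varepsilon^2\rceil$ random ballots has distortion at most $2+\varepsilon$ (Theorem~\ref{thm:sampled}). It has worst-case sensitivity $O(1/(\varepsilon^2n))$ (Theorem~\ref{thm:sensitivity}) and is $(0,O(1/(\varepsilon^2n)))$-differentially private (Theorem~\ref{thm:privacy}). The dependence on $n$ is optimal, and there is no dependence on $m$ or on the dimension. Table~\ref{tab:summary} collects these bounds.

\paragraph{Lower bounds.}
Neither assumption of the spatial model can be dropped. If the rule sees full rankings but not the candidate positions, then distortion $2$ is impossible already for three candidates in the Euclidean plane (Theorem~\ref{thm:hidden}). Thus the conjecture of \citet{GKM17} also fails for Euclidean metrics, although it holds on the line \citep{AP17}. If the positions are public but the norm is $\ell_\infty$, distortion $2$ is again impossible (Proposition~\ref{prop:linf}). We do not determine the optimal constant for hidden positions or for general metrics; see Appendix~\ref{app:limitations}.

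\paragraph{Baseline comparisons.}
Random Dictatorship has distortion $3-2/n$ even on the line \citep{AP17}. No reweighting of the first choices can reach $2$ either. Take candidates at the origin and at orthonormal vectors $e_1,\dots,e_n$, and let voter $i$ sit at $e_i/2$ and vote for $e_i$. Every candidate who receives a vote costs $\sqrt5-o(1)$ times as much as the origin. An optimal rule must therefore sometimes elect a candidate for whom nobody voted. The three earlier rules in Table~\ref{tab:summary} need no positions and work in all metrics, so our rules do not replace them outside the spatial model.

\subsection{Technical Overview}

Let $w$ be the distribution of the reported favorites. By the minimax theorem, we may assume that the adversary announces a distribution $q$ for the optimal candidate. We answer with the lottery $p=(w+q)/2$.

To see why this works, suppose first that a voter with favorite $t$ always sits at the midpoint $x$ of $t$ and the optimum $o$. For any winner $j$, convexity gives
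\begin{equation}\label{eq:naive}
   \norm{x-j}-2\norm{x-o}\le\tfrac12\bigl(\norm{t-j}+\norm{o-j}-2\norm{t-o}\bigr).
\end{equation}
For independent $t,t'\sim w$, $o,o'\sim q$, and $j\sim p$, the right-hand side has expectation
\[
   \tfrac14\bigl(\E\norm{t-t'}+\E\norm{o-o'}-2\E\norm{t-o}\bigr).
\]
This is at most zero because Euclidean distance has negative type.

The difficulty is that the voter can leave the midpoint. It can slide along the bisector of $t$ and $o$, away from $j$, and then \eqref{eq:naive} is false. We repair the inequality by adding the three medians of the triangle $t,o,j$ to its right-hand side. The resulting kernel $H(t,o;j)$ has three properties (Section~\ref{sec:kernel}). It bounds the excess cost at every possible voter position. Its three cyclic shifts sum to zero. It is also conditionally positive definite in $(t,o)$. The second property handles the case $q=w$, and the third shows that $q\ne w$ only helps the rule. The first property is the main step, and it is tight both for degenerate triangles and for equilateral ones.

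For stability, we solve the linear program on a sample of $k$ ballots. As a function of $t$, the kernel is a combination of five distances. The sampling error is therefore an inner product in the Hilbert space associated with a metric of negative type, and the Cauchy--Schwarz inequality bounds it with no union bound over candidates. Privacy follows because a given voter is rarely sampled. For sensitivity, we also discard the most outlying sampled ballot, so that one remote voter cannot drag the winner far away.

\section{Preliminaries}\label{sec:prelim}

Let $\Cands$ be a set of $m$ candidates with known positions in $\R^d$, and let $\norm{\cdot}$ be the Euclidean norm. We use the same letter for a candidate and its position, and we regard a lottery $p\in\triangle(\Cands)$ as a measure on $\R^d$. Let $\Voters$ be a set of $n$ voters. A \emph{profile} $\sigma=(t_v)_{v\in\Voters}$ lists one favorite candidate per voter, and its \emph{vote distribution} is $w_\sigma=\frac1n\sum_v\delta_{t_v}$.

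A \emph{placement} $x=(x_v)_{v\in\Voters}$ of the voters in $\R^d$ is \emph{consistent} with $\sigma$ if $\norm{x_v-t_v}\le\norm{x_v-c}$ for all $v\in\Voters$ and $c\in\Cands$. Put
\[
   \SC_x(c)=\frac1n\sum_{v\in\Voters}\norm{x_v-c},\qquad
   \SC_x(p)=\E_{c\sim p}\SC_x(c),\qquad
   \OPT_x=\min_{c\in\Cands}\SC_x(c).
\]
A rule $F$ maps the candidate positions and the profile to a lottery $F(\sigma)$. Its distortion $\Dist(F)$ is the least $\rho$ such that $\SC_x(F(\sigma))\le\rho\OPT_x$ for all dimensions, candidate sets, profiles, and consistent placements. For a consistent placement, a candidate $o$, and a lottery $p$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
   \norm{t_v-o}\le2\norm{x_v-o},
   \qquad
   \E_{j\sim p}\norm{j-o}\le\SC_x(p)+\SC_x(o).
\end{equation}

\subsection{Sensitivity}

We follow the definition of \citet{SFKY26}. Let $\W(p,q)$ be the $1$-Wasserstein distance between two lotteries, that is, the minimum of $\E\norm{j-j'}$ over couplings of $j\sim p$ and $j'\sim q$. Let $\sigma^{-v}$ be the profile without voter $v$. For $n\ge2$, define
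\[
   \Sens_n(F)=\sup\ \max_{v\in\Voters}\frac{\W(F(\sigma),F(\sigma^{-v}))}{\OPT_x}.
\]
The supremum is over all dimensions, candidate sets, $n$-voter profiles, and consistent placements with $\OPT_x>0$.

\subsection{Differential Privacy}

The mechanism releases one winner drawn from $F(\sigma)$. It is $(\varepsilon_{\mathsf{DP}},\delta)$-differentially private if
\[
   F(\sigma)(A)\le e^{\varepsilon_{\mathsf{DP}}}F(\tau)(A)+\delta
\]
for every $A\subseteq\Cands$ and all profiles $\sigma,\tau$ that differ in one ballot. For $\varepsilon_{\mathsf{DP}}=0$, this says that the two lotteries are within total variation distance $\delta$.

\subsection{The Energy Inner Product}

Call a finitely supported signed measure on $\R^d$ \emph{balanced} if its total mass is zero. For balanced $\mu$ and $\nu$, define
\[
   \langle\mu,\nu\rangle_\en=-\iint\norm{y-y'}\diff\mu(y)\diff\nu(y').
\]
The following fact is classical \citep{Schoenberg38,SR13}. We include the short proof.

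\begin{lemma}[Negative Type]\label{lem:energy}
The form $\langle\cdot,\cdot\rangle_\en$ is positive semidefinite. On the real line,
\[
   \langle\mu,\mu\rangle_\en=2\int_{\R}\mu((-\infty,s])^2\diff s .
\]
\end{lemma}
\begin{proof}
On the line, write $|y-y'|=\int(\mathbf 1[y\le s]-\mathbf 1[y'\le s])^2\diff s$ and expand the square. The terms that depend on only one of $y,y'$ vanish because $\mu$ is balanced, which gives the formula. In $\R^d$, we have $\norm{y}=\sqrt{\pi/2}\,\E|g\cdot y|$ for a standard Gaussian vector $g$, so the form is a positive multiple of an average of one-dimensional forms.
\end{proof}

Write $\norm{\mu}_\en=\langle\mu,\mu\rangle_\en^{1/2}$. The Cauchy--Schwarz inequality holds for this seminorm. If $\mu_\lambda$ is the image of $\mu$ under $y\mapsto\lambda y$, then $\norm{\mu_\lambda}_\en=\sqrt{|\lambda|}\,\norm{\mu}_\en$.

\section{A Three-Point Kernel}\label{sec:kernel}

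Fix the constant
\[
   \beta=\frac12\Bigl(1-\frac1{\sqrt3}\Bigr)\approx0.2113,
   \qquad\text{so that}\qquad 1-2\beta=\frac1{\sqrt3}.
\]
For $t,o,j\in\R^d$, define
\begin{equation}\label{eq:kernel}
\begin{aligned}
   H(t,o;j)={}&\frac{1-\beta}2\Bigl(\norm{t-j}+\norm{o-j}-2\norm{t-o}\Bigr)\\
   &+\beta\Bigl(2\norm[\Big]{j-\frac{t+o}2}-\norm[\Big]{t-\frac{o+j}2}-\norm[\Big]{o-\frac{t+j}2}\Bigr).
\end{aligned}
\end{equation}
The first line contains the sides of the triangle $t,o,j$, and the second line contains its medians. Both are determined by the three pairwise distances. The kernel is symmetric in $t$ and $o$.

\subsection{Averaging Properties}

\begin{lemma}[Cyclic Identity]\label{lem:cyclic}
For all $t,o,j$, we have $H(t,o;j)+H(o,j;t)+H(j,t;o)=0$.
\end{lemma}
\begin{proof}
In the sum, each side has total coefficient $\frac{1-\beta}2(1+1-2)$, and each median has total coefficient $\beta(2-1-1)$.
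\end{proof}

\begin{lemma}[Conditional Positive Definiteness]\label{lem:cpd}
For every $j\in\R^d$ and every balanced $\mu$,
\[
   \iint H(t,o;j)\diff\mu(t)\diff\mu(o)\ge0 .
\]
\end{lemma}
\begin{proof}
Translate so that $j=0$. Then
\[
   H(t,o;0)=\tfrac{1-\beta}2\bigl(\norm t+\norm o\bigr)-(1-\beta)\norm{t-o}
   +\beta\norm{t+o}-\beta\norm{t-o/2}-\beta\norm{o-t/2}.
\]
The first term integrates to zero. The double integral therefore equals
\[
   (1-\beta)\norm\mu_\en^2-\beta\langle\mu,\mu_{-1}\rangle_\en+2\beta\langle\mu,\mu_{1/2}\rangle_\en .
\]
By the Cauchy--Schwarz inequality, this is at least $(1-2\beta-\sqrt2\beta)\norm\mu_\en^2$. The coefficient is positive, since $1-2\beta>0.57$ and $\sqrt2\beta<0.3$.
\end{proof}

\subsection{Bounding the Excess Cost of One Voter}

We next show that $H$ bounds the excess cost of a voter, wherever the voter is located. The proof reduces to the following inequality in two real variables, which is proved in Appendix~\ref{app:scalar}.

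\begin{lemma}[Scalar Inequality]\label{lem:scalar}
For all $y\ge0$ and $z\in[0,1]$,
\[
   \Psi(y,z)\coloneqq(1-\beta)\bigl(\sqrt{y+1}-2\bigr)-\beta\sqrt{y+9}+\sqrt{3+z}-\sqrt{\frac{y+z}3}\ \ge\ 0 .
\]
\end{lemma}

\begin{proposition}[Pointwise Bound]\label{prop:pointwise}
If $x,t,o,j\in\R^d$ and $\norm{x-t}\le\norm{x-o}$, then
\[
   \norm{x-j}-2\norm{x-o}\le H(t,o;j).
\]
\end{proposition}
\begin{proof}
If $t=o$, then $H(t,o;j)=\norm{o-j}$, and the claim follows from the triangle inequality. Otherwise, translate, rotate, and rescale so that $t=e_1$ and $o=-e_1$. Write a vector as $u=(u_1,u_\perp)$. The hypothesis becomes $x_1\ge0$.

\emph{Coordinates for $j$.} Put
\[
   A=\frac{\norm{j-o}+\norm{j-t}}2\ge1,\qquad
   \eta=\frac{\norm{j-o}-\norm{j-t}}2\in[-1,1],\qquad
   y=A^2-1 .
\]
The identities $\norm{j-o}^2-\norm{j-t}^2=4j_1$ and $\norm{j-o}^2+\norm{j-t}^2=2\norm j^2+2$ give
\begin{equation}\label{eq:coordinates}
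   j_1=A\eta,\qquad \norm j^2=y+\eta^2,\qquad \norm{j_\perp}^2=y(1-\eta^2).
\end{equation}

\emph{An upper bound on the excess cost.} Choose a unit vector $\theta$ with $\theta\cdot(j-x)=\norm{j-x}$, and put $z=\theta_1^2$. The planar vector $(\sqrt{3+z},\sqrt{1-z})$ has length $2$. Using the Cauchy--Schwarz inequality and then $x_1\ge0$, we get
\[
   2\norm{x-o}\ge\sqrt{3+z}\,(x_1+1)+\sqrt{1-z}\,\norm{x_\perp}\ge\sqrt{3+z}+|\theta\cdot x| .
\]
Hence $\norm{x-j}-2\norm{x-o}\le\theta\cdot j-\sqrt{3+z}$. We bound $\theta\cdot j$ in two ways. First, $\theta\cdot j\le\norm j$. Second, by \eqref{eq:coordinates},
\[
   \theta\cdot j\le\sqrt z\,A\,|\eta|+\sqrt{(1-z)y}\,\sqrt{1-\eta^2}\le\sqrt{zA^2+(1-z)y}=\sqrt{y+z}.
\]
Averaging the two bounds with weights $2\beta$ and $1-2\beta=1/\sqrt3$ yields
\begin{equation}\label{eq:excess-upper}
   \norm{x-j}-2\norm{x-o}\le2\beta\norm j+\sqrt{\frac{y+z}3}-\sqrt{3+z}.
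\end{equation}

\emph{A lower bound on the kernel.} The medians from $t$ and $o$ have lengths $r_-/2$ and $r_+/2$, where $r_\pm=\norm{j\pm3e_1}$. By \eqref{eq:coordinates}, we have $r_\pm^2=y+9+\eta^2\pm6A\eta$, so
\[
   (r_+r_-)^2=(y+9+\eta^2)^2-36(y+1)\eta^2=(y+9-\eta^2)^2-32y\eta^2 .
\]
Thus $r_+r_-\le y+9-\eta^2$, and consequently $(r_++r_-)^2\le4(y+9)$. Substituting in \eqref{eq:kernel} gives
\begin{equation}\label{eq:kernel-lower}
   H(t,o;j)\ge(1-\beta)\bigl(\sqrt{y+1}-2\bigr)+2\beta\norm j-\beta\sqrt{y+9}.
\end{equation}
The right-hand side of \eqref{eq:kernel-lower} exceeds that of \eqref{eq:excess-upper} by exactly $\Psi(y,z)$, which is nonnegative by Lemma~\ref{lem:scalar}.
\end{proof}

\begin{remark}[The choice of $\beta$]
If $t,o,j$ form an equilateral triangle and $x$ is the reflection of its centroid in the side $to$, then both sides of Proposition~\ref{prop:pointwise} are zero. This is an equality case of Ptolemy's inequality. The constant $\beta$ is chosen so that the two sides remain equal to first order when $j$ moves away from that side.
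\end{remark}

\section{The Minimax Rule}\label{sec:rule}

For $w,p\in\triangle(\Cands)$ and $o\in\Cands$, define
\[
   \Phi_w(o,p)=\sum_{t,j\in\Cands}w(t)\,p(j)\,H(t,o;j).
\]
Let $x$ be a placement consistent with $\sigma$. Apply Proposition~\ref{prop:pointwise} to $x_v$ and $t_v$, and average over $v\in\Voters$ and $j\sim p$. This gives
\begin{equation}\label{eq:certificate}
   \SC_x(p)-2\SC_x(o)\le\Phi_{w_\sigma}(o,p)
   \qquad\text{for all }p\in\triangle(\Cands),\ o\in\Cands .
\end{equation}
It therefore suffices to solve the following linear system in $p$:
\begin{equation}\label{eq:lp}
   p\in\triangle(\Cands),\qquad \Phi_w(o,p)\le0\quad\text{for all }o\in\Cands .
\end{equation}

\begin{proposition}[Feasibility]\label{prop:feasible}
The system \eqref{eq:lp} has a solution for every $w\in\triangle(\Cands)$.
\end{proposition}
\begin{proof}
By the minimax theorem, it is enough to find, for each $q\in\triangle(\Cands)$, a lottery $p$ with $\E_{o\sim q}\Phi_w(o,p)\le0$. Take $p=(w+q)/2$ and let $\mu=(w-q)/2$. Then $\mu$ is balanced, $w=p+\mu$, and $q=p-\mu$. For each fixed $j$, the symmetry of $H$ in its first two arguments gives
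\begin{align*}
   \iint H(t,o;j)\diff w(t)\diff q(o)
   &=\iint H(t,o;j)\diff p(t)\diff p(o)-\iint H(t,o;j)\diff\mu(t)\diff\mu(o)\\
   &\le\iint H(t,o;j)\diff p(t)\diff p(o),
\end{align*}
where the inequality is Lemma~\ref{lem:cpd}. Averaging over $j\sim p$ shows that $\E_{o\sim q}\Phi_w(o,p)\le\E H(t,o;j)$, where $t,o,j$ are now independent draws from $p$. These three points are exchangeable, so the last expectation is zero by Lemma~\ref{lem:cyclic}.
\end{proof}

Let $P[w]$ be a solution of \eqref{eq:lp} chosen by any fixed convention, for instance the lexicographically smallest one. The \emph{minimax rule} is $P(\sigma)=P[w_\sigma]$.

\begin{theorem}[Optimal Distortion]\label{thm:main}
The minimax rule satisfies $\Dist(P)=2$. No rule has smaller distortion, even on the line and even if it receives full rankings.
\end{theorem}
\begin{proof}
The rule is well defined by Proposition~\ref{prop:feasible}. Taking $o$ to be an optimal candidate in \eqref{eq:certificate} gives $\SC_x(P(\sigma))\le2\OPT_x$. The lower bound is the standard two-candidate example, recalled in Proposition~\ref{prop:universal}.
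\end{proof}

The system \eqref{eq:lp} has $m$ variables and $m$ constraints besides those of the simplex. Its coefficients depend only on the vote shares and the distances between candidates. Since finitely many points span a finite-dimensional subspace, the theorem holds in every real Hilbert space.

\section{The Sampled Rule}\label{sec:sampled}

Fix an integer $k\ge25$. For a nonempty set $S\subseteq\Voters$, let $w_S=\frac1{|S|}\sum_{u\in S}\delta_{t_u}$. The \emph{sampled rule} $Q^{(k)}$ equals $P$ when $n<k$. When $n\ge k$, it proceeds as follows.
\begin{enumerate}
\item Draw a uniformly random set $S\subseteq\Voters$ of $k$ voters.
\item Find a voter $s\in S$ that maximizes $\sum_{u\in S}\norm{t_s-t_u}$, breaking ties by a fixed order of the voter labels, and put $S'=S\setminus\{s\}$.
\item Draw the winner from $P[w_{S'}]$.
\end{enumerate}
The lottery $Q^{(k)}(\sigma)$ is the law of the winner. To control the effect of sampling, we first separate the dependence of $H$ on its first argument.

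\begin{lemma}[Dependence on the Ballot]\label{lem:representation}
For all $o,j\in\R^d$, there is a balanced measure $\nu_{o,j}$ with $\norm{\nu_{o,j}}_\en^2\le\frac23\norm{j-o}$ such that, for every $t$,
\[
   H(t,o;j)=\int\norm{t-y}\diff\nu_{o,j}(y)-\frac12\norm{t-o}+\frac{1-\beta}2\norm{o-j}.
\]
Moreover, $H(t,o;j)\le\frac32\norm{j-o}$ for every $t$.
\end{lemma}
\begin{proof}
Reading off the terms of \eqref{eq:kernel}, the identity holds with
\[
   \nu_{o,j}=-\frac\beta2\delta_{2o-j}+\Bigl(\beta-\frac12\Bigr)\delta_o-\beta\delta_{(o+j)/2}+\frac{1-\beta}2\delta_j+\beta\delta_{2j-o}.
\]
The five points are collinear and appear in this order. The four gaps between them have lengths $1,\frac12,\frac12,1$ times $\norm{j-o}$. On these gaps, the cumulative mass is $-\frac\beta2$, $-\frac{1-\beta}2$, $-\frac{1+\beta}2$, and $-\beta$, respectively, and the total mass is zero. Lemma~\ref{lem:energy} gives
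\[
   \norm{\nu_{o,j}}_\en^2=\Bigl(\frac12+3\beta^2\Bigr)\norm{j-o}\le\frac23\norm{j-o}.
\]
For the last claim, $H(t,o;o)=-\norm{t-o}/2\le0$, and \eqref{eq:kernel} is Lipschitz in $j$ with constant $(1-\beta)+3\beta\le3/2$.
\end{proof}

\begin{theorem}[Distortion of the Sampled Rule]\label{thm:sampled}
For every $k\ge25$, we have $\Dist(Q^{(k)})\le2+5/\sqrt k$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, we may assume $n\ge k$. Fix a profile $\sigma$, a consistent placement $x$, and an optimal candidate $o$. Write $w=w_\sigma$, $\OPT=\OPT_x$, and $X=\SC_x(Q^{(k)}(\sigma))$. Let $\widehat p=P[w_{S'}]$ and $\widehat r=\E_{j\sim\widehat p}\norm{j-o}$. By \eqref{eq:triangle},
\begin{equation}\label{eq:radius}
   \E_S[\widehat r]\le X+\OPT .
\end{equation}

We first bound $\Phi$ on the sample. Since $\widehat p$ solves \eqref{eq:lp} for $w_{S'}$, the last claim of Lemma~\ref{lem:representation} gives
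\begin{equation}\label{eq:on-sample}
   \Phi_{w_S}(o,\widehat p)
   =\frac{k-1}k\Phi_{w_{S'}}(o,\widehat p)+\frac1k\E_{j\sim\widehat p}H(t_s,o;j)
   \le\frac{3\widehat r}{2k}.
\end{equation}

We next compare the sample with the electorate. By Lemma~\ref{lem:representation} and the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq:generalization}
\begin{aligned}
   \Phi_w(o,\widehat p)-\Phi_{w_S}(o,\widehat p)
   &=\E_{j\sim\widehat p}\langle\nu_{o,j},w_S-w\rangle_\en+\frac12\int\norm{t-o}\diff(w_S-w)(t)\\
   &\le\sqrt{2\widehat r/3}\ \norm{w_S-w}_\en+\frac12\int\norm{t-o}\diff(w_S-w)(t).
\end{aligned}
\end{equation}
The last integral has mean zero, because $\E_S[w_S]=w$.

It remains to bound $\norm{w_S-w}_\en$. The balanced measures $\xi_v=\delta_{t_v}-w$ sum to zero over $v\in\Voters$. Hence $\E\langle\xi_u,\xi_v\rangle_\en\le0$ for a uniformly random pair of distinct voters $u,v$. Expanding the definition and using \eqref{eq:triangle}, we also have
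\[
   \frac1n\sum_{v\in\Voters}\norm{\xi_v}_\en^2=\E_{t,t'\sim w}\norm{t-t'}\le2\E_{t\sim w}\norm{t-o}\le4\OPT .
\]
Since $w_S-w=\frac1k\sum_{v\in S}\xi_v$, it follows that $\E_S\norm{w_S-w}_\en^2\le4\OPT/k$.

Now apply \eqref{eq:certificate} to $\widehat p$, insert \eqref{eq:on-sample} and \eqref{eq:generalization}, and take the expectation over $S$. The Cauchy--Schwarz inequality and \eqref{eq:radius} give
\[
   X-2\OPT\le\frac3{2k}(X+\OPT)+\sqrt{\frac{8(X+\OPT)\OPT}{3k}} .
\]
If $\OPT=0$, this forces $X=0$. Otherwise, $Y=1+X/\OPT$ satisfies
\[
   Y-3\le\frac{3Y}{2k}+\sqrt{\frac{8Y}{3k}} .
\]
If $Y>4$, then $\sqrt Y<Y/2$ and $k\ge25$ make the right-hand side at most $(0.06+0.17)Y<Y/4$, which implies $Y<4$. So $Y\le4$, and therefore
\[
   \frac X{\OPT}-2=Y-3\le\frac6k+\sqrt{\frac{32}{3k}}\le\frac5{\sqrt k}.
   \qedhere
\]
\end{proof}

\section{Sensitivity}\label{sec:sensitivity}

A voter is sampled with probability $k/n$, but this alone does not bound the sensitivity. The voter's favorite can be at distance of order $n\OPT_x$ from the optimum. The next lemma shows that discarding one ballot removes this problem.

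\begin{lemma}[One Ballot Cannot Move the Winner Far]\label{lem:robust}
Let $S$ be a set of $k$ voters, and let $S'$ be obtained from $S$ as in the sampled rule. For every $v\in S$ and $o\in\Cands$,
\[
   \E_{j\sim P[w_{S'}]}\norm{j-o}\le\frac5{k-2}\sum_{u\in S\setminus\{v\}}\norm{t_u-o}.
\]
\end{lemma}
\begin{proof}
Let $S_0=S\setminus\{v\}$ and $M=\sum_{u\in S_0}\norm{t_u-o}$. For a set $T$ of voters, put $D(T)=\sum_{u,u'\in T}\norm{t_u-t_{u'}}$. The discarded voter is chosen so that $S'$ minimizes $D$ among the subsets of $S$ of size $k-1$. Hence
\[
   D(S')\le D(S_0)\le2(k-1)M .
\]
Consider the election on $S'$ in which every voter is placed at its own favorite. Some favorite has total cost at most $D(S')/(k-1)\le2M$ in this election. Theorem~\ref{thm:main} then gives
\[
   \sum_{u\in S'}\E_{j\sim P[w_{S'}]}\norm{j-t_u}\le4M .
\]
Finally, sum the inequality $\norm{j-o}\le\norm{j-t_u}+\norm{t_u-o}$ over $u\in S'\cap S_0$ and take expectations. This set has at least $k-2$ elements, and the sum of the right-hand sides is at most $5M$.
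\end{proof}

\begin{theorem}[Worst-Case Sensitivity]\label{thm:sensitivity}
For every $k\ge25$ and $n\ge2$, we have $\Sens_n(Q^{(k)})\le16k/n$.
\end{theorem}
\begin{proof}
Fix a profile $\sigma$, a consistent placement $x$, an optimal candidate $o$, and a voter $v$. Write $Q=Q^{(k)}$ and $\OPT=\OPT_x$. The voters other than $v$ have average distance at most $\frac n{n-1}\OPT$ from $o$. Since $\Dist(Q)\le3$, applying \eqref{eq:triangle} to each of the two electorates gives
\begin{equation}\label{eq:two-radii}
   \W(Q(\sigma),\delta_o)\le4\OPT,\qquad
   \W(Q(\sigma^{-v}),\delta_o)\le\frac{4n}{n-1}\OPT .
\end{equation}
If $n\le k$, it follows that $\W(Q(\sigma),Q(\sigma^{-v}))\le12\OPT\le(12k/n)\OPT$.

Suppose that $n>k$. Conditioned on $v\notin S$, the sample is a uniformly random $k$-subset of $\Voters\setminus\{v\}$. Thus
\[
   Q(\sigma)=\Bigl(1-\frac kn\Bigr)Q(\sigma^{-v})+\frac kn\,Q_v,
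\]
where $Q_v$ is the law of the winner conditioned on $v\in S$. Under this conditioning, $S\setminus\{v\}$ is a uniformly random $(k-1)$-subset of the other voters. Lemma~\ref{lem:robust} and \eqref{eq:triangle} give
\[
   \W(Q_v,\delta_o)\le\frac{5(k-1)}{k-2}\cdot\frac{2n}{n-1}\OPT\le11\OPT,
\]
using $k\ge25$ and $n\ge26$. Together with \eqref{eq:two-radii}, this yields
\[
   \W(Q(\sigma),Q(\sigma^{-v}))\le\frac kn\,\W(Q_v,Q(\sigma^{-v}))\le\frac kn\,(11+5)\OPT .
   \qedhere
\]
\end{proof}

\section{Differential Privacy}\label{sec:privacy}

\begin{theorem}[Differential Privacy]\label{thm:privacy}
For every $k\ge25$ and $n\ge1$, releasing the winner of $Q^{(k)}$ is $(0,k/n)$-differentially private.
\end{theorem}
\begin{proof}
The claim is vacuous for $n<k$. Otherwise, let $\sigma$ and $\tau$ differ in the ballot of voter $v$, and run the rule on both with the same sample $S$. Unless $v\in S$, which has probability $k/n$, both runs draw the winner from the same lottery.
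\end{proof}

Taking $k=\lceil25/\varepsilon^2\rceil$ in Theorems~\ref{thm:sampled}, \ref{thm:sensitivity}, and~\ref{thm:privacy} gives all three guarantees for a single rule.

\begin{corollary}\label{cor:all}
For every $\varepsilon\in(0,1]$, there is a rule for Euclidean elections with public candidate positions that reads $O(1/\varepsilon^2)$ plurality ballots, has distortion at most $2+\varepsilon$, has sensitivity $O(1/(\varepsilon^2n))$, and is $(0,O(1/(\varepsilon^2n)))$-differentially private. The implicit constants are absolute.
\end{corollary}

\appendix

\section{Proof of the Scalar Inequality}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
For $y+z>0$, we have
\[
   \frac{\partial\Psi}{\partial z}=\frac1{2\sqrt{3+z}}-\frac1{2\sqrt{3(y+z)}},
\]
which is nonnegative exactly when $z\ge3(1-y)/2$. So the minimum over $z\in[0,1]$ is attained at $z=1$ if $y\le1/3$, at $z=0$ if $y\ge1$, and at $z=3(1-y)/2$ otherwise. We treat the three cases in turn.

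\paragraph{Case $y\le1/3$.}
Since $1-\beta-1/\sqrt3=\beta$, we have
\[
   \Psi(y,1)=\beta\bigl(\sqrt{y+1}+2-\sqrt{y+9}\bigr).
\]
This is nonnegative because $(\sqrt{y+1}+2)^2=y+5+4\sqrt{y+1}\ge y+9$.

\paragraph{Case $y\ge1$.}
For $b\ge0$, put
\[
   G(b)=\Psi(b^2,0)=(1-\beta)\bigl(\sqrt{b^2+1}-2\bigr)-\beta\sqrt{b^2+9}+\sqrt3-\frac b{\sqrt3}.
\]
Its derivatives are
\[
   G'(b)=\frac{(1-\beta)b}{\sqrt{b^2+1}}-\frac{\beta b}{\sqrt{b^2+9}}-\frac1{\sqrt3},
   \qquad
   G''(b)=\frac{1-\beta}{(b^2+1)^{3/2}}-\frac{9\beta}{(b^2+9)^{3/2}} .
\]
From $2\sqrt3\beta=\sqrt3-1$ and $(\sqrt3+1)\beta=1/\sqrt3$, we obtain
\[
   G(\sqrt3)=-2\sqrt3\beta+\sqrt3-1=0,
   \qquad
   G'(\sqrt3)=\frac{\sqrt3}2-\frac{(\sqrt3+1)\beta}2-\frac1{\sqrt3}=0 .
\]
Also, $G'(b)\to1-2\beta-1/\sqrt3=0$ as $b\to\infty$. The sign of $G''(b)$ is that of
\[
   \Bigl(\frac{b^2+9}{b^2+1}\Bigr)^{3/2}-\frac{9\beta}{1-\beta}.
\]
The first term is strictly decreasing, equals $3\sqrt3$ at $b=\sqrt3$, and tends to $1$. The second term lies between $2$ and $3$. Hence there is $b_0>\sqrt3$ such that $G'$ increases on $[0,b_0]$ and decreases to zero on $[b_0,\infty)$. It follows that $G'\le0$ on $[0,\sqrt3]$ and $G'\ge0$ on $[\sqrt3,\infty)$. Therefore $G\ge G(\sqrt3)=0$.

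\paragraph{Case $1/3\le y\le1$.}
Substituting $z=3(1-y)/2$ gives
\[
   \min_{z\in[0,1]}\Psi(y,z)=(1-\beta)\bigl(\sqrt{y+1}-2\bigr)-\beta\sqrt{y+9}+\sqrt{\frac{2(3-y)}3}.
\]
The last term is concave in $y$. So is the sum of the other two, whose second derivative is
\[
   -\frac14\Bigl(\frac{1-\beta}{(y+1)^{3/2}}-\frac\beta{(y+9)^{3/2}}\Bigr)<0 .
\]
The expression is nonnegative at $y=1/3$ and at $y=1$ by the first two cases. By concavity, it is nonnegative on the whole interval.
\end{proof}

\section{Lower Bound Proofs}\label{app:lower}

\subsection{Universal Lower Bounds}

With two candidates, a plurality ballot is a full ranking. The first bound below is due to \citet{FFG16} and \citet{AP17}. The other two follow the arguments of \citet{SFKY26}, which we repeat to confirm that public positions do not help.

\begin{proposition}[Two Candidates on the Line]\label{prop:universal}
Every rule $F$ has $\Dist(F)\ge2$. If $\Dist(F)<\infty$ and $n\ge2$, then $\Sens_n(F)\ge1/n$, and $(0,\delta)$-differential privacy for $n$ voters requires $\delta\ge1/n$.
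\end{proposition}
\begin{proof}
Let the candidates be $a=0$ and $b=1$. Suppose that each receives one vote, and assume by symmetry that $a$ wins with probability at most $1/2$. Place the two voters at $0$ and $1/2$. Then $b$ costs three times as much as $a$, so the distortion is at least $2$.

For $0\le i\le n$, let $\sigma^i$ be the profile in which exactly the first $i$ voters vote for $b$, and put $f_i=F(\sigma^i)(b)$. Place every voter at its favorite. A unanimous profile has optimum zero, so finite distortion forces the rule to elect the common favorite. Thus $f_0=0$ and $f_n=1$, and some $i$ satisfies $f_{i+1}-f_i\ge1/n$. This proves the bound on $\delta$.

Deleting voter $i+1$ from $\sigma^i$ or from $\sigma^{i+1}$ gives the same profile. One of these two deletions therefore moves the lottery by at least $1/(2n)$. The profile before this deletion is not unanimous, so its optimum lies in $(0,1/2]$. Hence $\Sens_n(F)\ge1/n$.
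\end{proof}

\subsection{Hidden Candidate Positions}

An \emph{ordinal rule} sees full rankings and nothing else. An embedding of the voters and candidates is consistent with the rankings if every voter lists the candidates in order of nondecreasing distance. We use the following election with candidates $a,b,c$ and three groups of voters:
\begin{equation}\label{eq:profile}
   U_a:\ 97\times(a\succ c\succ b),\qquad
   U_b:\ 98\times(b\succ c\succ a),\qquad
   U_c:\ 5\times(c\succ a\succ b).
\end{equation}
It is modeled on the three-candidate lower bound of \citet{CR22}. The new point is that the first embedding below lies in the plane.

\begin{theorem}[Hidden Positions in the Plane]\label{thm:hidden}
Every randomized ordinal rule has distortion greater than $2.001$ on elections with three candidates in the Euclidean plane.
\end{theorem}
\begin{proof}
Consider three embeddings of \eqref{eq:profile}.
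\begin{enumerate}
\item Put $a=(0,0)$, $b=(16,\sqrt{420})$, and $c=(16,0)$. Place $U_a$ at $a$, $U_b$ at $(8,\sqrt{105})$, and $U_c$ at $(8,0)$.
\item On a line, put $b=0$ and $a=c=2$. Place $U_b$ at $0$, and place $U_a$ and $U_c$ at $1$.
\item On a line, put $a=-2$, $b=2$, and $c=0$. Place $U_a$ at $-1$, $U_b$ at $1$, and $U_c$ at $0$.
\end{enumerate}
The table lists each group's distances to $(a,b,c)$, which show that the embeddings are consistent. It also lists the total costs, with the optimum in bold, and a weight for each embedding.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
Embedding & $U_a$ & $U_b$ & $U_c$ & cost of $a$ & cost of $b$ & cost of $c$ & weight\\
\midrule
1 & $(0,26,16)$ & $(13,13,13)$ & $(8,22,8)$ & $\mathbf{1314}$ & $3906$ & $2866$ & $100$\\
2 & $(1,1,1)$ & $(2,0,2)$ & $(1,1,1)$ & $298$ & $\mathbf{102}$ & $298$ & $1315$\\
3 & $(1,3,1)$ & $(3,1,1)$ & $(2,2,0)$ & $401$ & $399$ & $\mathbf{195}$ & $753$\\
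\bottomrule
\end{tabular}
\end{center}
The weighted sums of the costs of $a$, $b$, and $c$ are $825223$, $825177$, and $825305$. The weighted sum of the optima is $412365$. An ordinal rule uses the same lottery in all three embeddings, so in one of them its ratio is at least $825177/412365>2.001$.
\end{proof}

\subsection{Non-Euclidean Norms}

The next bound uses the $(0,1,2,3)$-metrics of \citet{CR22}. We only observe that they can share one set of candidate positions.

\begin{proposition}[Public Positions in $\ell_\infty^3$]\label{prop:linf}
In $\ell_\infty^3$, every randomized rule has distortion greater than $2.01$, even if it receives full rankings and the candidate positions.
\end{proposition}
\begin{proof}
Fix $a=(0,2,2)$, $b=(2,0,2)$, and $c=(2,2,0)$, and use the election \eqref{eq:profile}. The table gives three placements of the voters. For every point in it, the $\ell_\infty$ distances to $a,b,c$ equal its three coordinates, so the placements are consistent.
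\begin{center}
\begin{tabular}{cccccccc}
\toprule
Placement & $U_a$ & $U_b$ & $U_c$ & cost of $a$ & cost of $b$ & cost of $c$ & weight\\
\midrule
1 & $(0,2,2)$ & $(1,1,1)$ & $(1,3,1)$ & $\mathbf{103}$ & $307$ & $297$ & $100$\\
2 & $(1,1,1)$ & $(2,0,2)$ & $(1,1,1)$ & $298$ & $\mathbf{102}$ & $298$ & $103$\\
3 & $(1,3,1)$ & $(3,1,1)$ & $(2,2,0)$ & $401$ & $399$ & $\mathbf{195}$ & $94$\\
\bottomrule
\end{tabular}
\end{center}
The weighted costs are $78688$, $78712$, and $78724$, and the weighted optimum is $39136$. As in the previous proof, the distortion is at least $78688/39136>2.01$.
\end{proof}

\section{Additional Related Work}\label{app:related}

\paragraph{Public candidate positions and plurality ballots.}
The closest earlier result is the spike mechanism of \citet{FFG16}, which selects a random quantile of the votes and so relies on the order of the line. \citet{AZ21} obtain deterministic distortion $3$ from first choices and public positions in general metrics, and \citet{CLW20} use the same information to eliminate a candidate. Without positions, the best distortion of randomized rules that use plurality ballots is $3-2/m$ \citep{GAX17,Kempe20}. Rules that consult few random voters were studied by \citet{GAX17} and \citet{FGMP19}. See \citet{AFSV21} for a survey of distortion.

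\paragraph{Stability.}
Our definitions of sensitivity and privacy are those of \citet{SFKY26}, and our study of stability starts from their question. They use a Gibbs distribution over the constant-size lists of \citet{CGRW26}. The entropy of that distribution is the source of their factor $\log m$. Our rule uses subsampling, a standard way to obtain $(0,\delta)$-privacy, and the work lies in showing that a sample of constant size is enough.

\paragraph{Techniques.}
Applying the minimax theorem and answering with a copy of the adversary's distribution is the usual existence proof for stable lotteries \citep{CJMW20}. Our answer averages that copy with the vote distribution. Bounding each voter's cost by terms that cancel on average is also central in \citet{CFHRWY26}, where the cancellation comes from a stationarity property of the lottery. The energy inner product and its behavior under sampling are standard in statistics \citep{SR13}. The use of the reflection $\mu_{-1}$ in Lemma~\ref{lem:cpd} is related to the inequality $\E\norm{Z-Z'}\le\E\norm{Z+Z'}$ for independent copies $Z,Z'$ \citep{BLRS94}. To our knowledge, the kernel \eqref{eq:kernel} and Proposition~\ref{prop:pointwise} are new.

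\section{Limitations and Further Directions}\label{app:limitations}

\paragraph{Hidden Positions.}
Our upper bounds use the distances between candidates, and they do not change the known interval $[2.1126,2.1248]$ for ordinal rules in general metrics. For ordinal rules in Euclidean space of dimension at least two, Theorem~\ref{thm:hidden} and the result of \citet{CFHRWY26} place the optimum between $2.001$ and $2.1248$. We do not know whether it is strictly smaller than the optimum for general metrics.

\paragraph{Stability at Distortion Exactly Two.}
We prove no sensitivity or privacy guarantee for the minimax rule itself. It remains open whether distortion exactly $2$ is compatible with sensitivity $O(1/n)$, and whether the factor $1/\varepsilon^2$ in Corollary~\ref{cor:all} can be reduced. Our privacy guarantee has $\delta$ of order $1/n$. Unlike the theorem of \citet{SFKY26}, it does not cover much smaller $\delta$ in exchange for a positive $\varepsilon_{\mathsf{DP}}$.

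\paragraph{Incentives and Computation.}
Our rules are not truthful in high dimension. This is unavoidable, since truthful rules with plurality ballots have distortion at least $3-2/(d+1)$ in $\R^d$ \citep{FFG16}. The coefficients of \eqref{eq:lp} involve square roots, and our statements concern its exact solutions. It would be useful to have a closed-form rule with distortion $2$, as the spike mechanism provides on the line.

\end{document}
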